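\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\FF}{\mathscr F}
\newcommand{\RR}{\mathscr R}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Stability of rational foliations]{An elementary proof of the
stability of rational foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cukierman, Pereira and Vainsencher proved that, for $1\le q\le r-2$,
the foliations tangent to the fibers of quasi-homogeneous rational
maps $\PP^r\dashrightarrow\PP^q$ form generically reduced irreducible
components of the space of codimension $q$ foliations on $\PP^r$. We
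give a short, self-contained proof in which the first integrals are
deformed one at a time. It uses neither Saito's division lemma nor any
vanishing theorem in cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The space of codimension $q$ foliations on $\PP^r$}

Let $\bS=\bigoplus_e\bS_e$ be the graded ring $\C[x_0,\dots,x_r]$ and
let $R=\sum x_i\,\partial/\partial x_i$. A foliation of codimension
$q$ and degree $d$ on $\PP^r$ is given, up to a scalar, by a $q$-form
$\omega$ on $\C^{r+1}$ with coefficients in $\bS_{d+1}$ such that
$i_R\omega=0$, the zero set $\sing(\omega)$ has codimension at least
two, and
\begin{equation}\label{E:fol}
 i_v\omega\wedge\omega=0,\qquad i_v\omega\wedge d\omega=0
 \qquad\text{for all } v\in\textstyle\bigwedge^{q-1}\C^{r+1}.
\end{equation}
These conditions define a locally closed subscheme
\[
 \FF_q(r,d)\subset\PP\big(\mathrm H^0(\PP^r,\Omega^q(d+q+1))\big).
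\]

\subsection{Stability of rational foliations}

Fix positive integers $d_0,\dots,d_q$ with sum $d+q+1$. General
polynomials $F_j\in\bS_{d_j}$ determine a foliation
\begin{equation}\label{E:omega}
 \omega=i_R\Theta,\qquad\text{where }\
 \Theta=dF_0\wedge\dots\wedge dF_q .
\end{equation}
Its leaves lie in the fibers of the map $(F_0^{e_0}:\dots:F_q^{e_q})$,
where $e_0d_0=\dots=e_qd_q$. Write $\RR(r,d_0,\dots,d_q)$ for the
closure in $\FF_q(r,d)$ of the set of these foliations.

For $q=1$, their stability was established by topological and
dynamical methods by G\'omez-Mont and Lins Neto \cite{GMLN} and by
Calvo-Andrade \cite{CA}. Cukierman, Pereira and Vainsencher then used
an infinitesimal method, which applies in higher codimension and also
controls the scheme structure. Their main result
\cite[Theorems 1 and 2]{CPV} is the following.

\begin{THM}\label{T:main}
Let $1\le q\le r-2$. Then $\RR(r,d_0,\dots,d_q)$ is an irreducible
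component of $\FF_q(r,d)$, and $\FF_q(r,d)$ is generically reduced
along it.
\end{THM}

The purpose of this note is to give a simpler proof of Theorem
\ref{T:main}. We prove it in its pointwise form, Theorem
\ref{T:precise} below. Later stability theorems concern logarithmic
foliations \cite{CLN,GA} and pullback foliations \cite{GMQV,Pe}, but we
know of no proof besides that of \cite{CPV} which covers Theorem
\ref{T:main} for all $q$ and all degrees.

\subsection{Deforming the first integrals one at a time}

As in \cite{CPV}, the task is to show that every Zariski tangent
vector $\eta$ at $\omega$ comes from a variation of the $F_j$. In
\cite{CPV} this is done by decomposing the $(q+1)$-form $d\eta$ with
respect to the $dF_j$. The decomposition is obtained by gluing local
holomorphic solutions, using the vanishing of
$\mathrm H^1(\C^{r+1}\setminus\sing(\Theta),\OO)$. The $1$-forms which
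appear in it are then corrected by repeated use of Saito's division
lemma \cite{Saito} for $2$-forms.

We do not decompose $d\eta$. We work instead with the $(q+2)$-form
$dF_j\wedge d\eta$, which sees the variation of $F_j$ alone. This form
is closed and is killed by every $dF_k$, and we show that any such
form equals $dG\wedge\Theta$ for a polynomial $G$. The induction stays
within this one class of forms, so the only division needed is
division by $\Theta$ itself. That, in turn, reduces to the fact that a
rational function on affine space with no poles in codimension one is
a polynomial. Both of the external theorems just mentioned disappear,
and no theory of depth takes their place.

Several ingredients have earlier sources. The identity \eqref{E:kill}
and its derivation are taken from \cite{CPV}. Lemma \ref{L:div} is a
special case of a result that Adolphson and Sperber \cite[\S2]{AS}
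deduce from Saito's lemma, see also \cite{Ja}; the device of reducing
modulo a denominator is used in \cite{Saito,AS}. Lemma \ref{L:int} is
a form of the vanishing of the first relative de Rham cohomology
group, which in the local setting goes back to Greuel \cite{Gr} and
Malgrange \cite{Ma}. Proofs of graded versions by induction on the
degree appear in \cite[Lemma 5.2]{Bo} and \cite[Lemma 3.2]{CPV}. None
of these results is assumed here.

\tableofcontents

\section{Infinitesimal stability of rational foliations}\label{S:proof}

From now on $1\le q\le r-2$. We abbreviate $\FF=\FF_q(r,d)$ and
$\RR=\RR(r,d_0,\dots,d_q)$, and we set
\[
 P=\Big\{F=(F_0,\dots,F_q)\in\prod_j\bS_{d_j}\ \Big|\
 \codim\sing(dF_0\wedge\dots\wedge dF_q)\ge3\Big\}.
\]
This section is devoted to the following statement, which contains
Theorem \ref{T:main}.

\begin{thm}\label{T:precise}
The set $P$ is Zariski open and nonempty. For every $F\in P$, the form
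$\omega$ in \eqref{E:omega} is a smooth point of the scheme $\FF$, and
$\FF$ coincides with $\RR$ in a neighborhood of it.
\end{thm}

We say that a $p$-form $\gamma$ has \emph{weight} $e$ if its
coefficients lie in $\bS_{e-p}$, with $\bS_n=0$ for $n<0$. Cartan's
formula for the Lie derivative along $R$ then gives Euler's relation
\begin{equation}\label{E:euler}
 e\,\gamma=d(i_R\gamma)+i_R\,d\gamma .
\end{equation}
The forms $\Theta$ and $\omega$ have weight $N=\sum d_j$, and
$d\omega=N\Theta$. We put $Z=\sing(\Theta)$ and
$\Theta_k=(-1)^k\,dF_0\wedge\dots\wedge\widehat{dF_k}\wedge\dots\wedge dF_q$,
so that
\begin{equation}\label{E:thetak}
 dF_j\wedge\Theta_k=\delta_{jk}\,\Theta,\qquad
 \omega=\sum_k d_kF_k\,\Theta_k .
\end{equation}

\subsection{The parametrization and the tangent space}\label{SS:par}

For $x\ne0$, the linear map sending $F$ to its Jacobian matrix at $x$
is onto the space of $(q+1)\times(r+1)$ matrices. The matrices of rank
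at most $q$ have codimension $r+1-q\ge3$. Hence the pairs $(F,[x])$
with $\Theta(x)=0$ form a closed subset of codimension at least $3$ in
$\prod\bS_{d_j}\times\PP^r$. By the theorem on the dimension of the
fibers, applied to the proper projection to $\prod\bS_{d_j}$, the set
$P$ is open and nonempty.

Let $F\in P$. Each $i_v\omega$ is a combination of the $dF_k$, so
$i_v\omega\wedge\Theta=0$. This is the second equation in
\eqref{E:fol}, and contracting it with $R$ gives the first. Outside
$Z$, the form $\omega$ vanishes only on the submanifold
$F_0=\dots=F_q=0$, of codimension $q+1\ge2$. We thus have a morphism
\[
 \rho:P\longrightarrow\FF,\qquad F\longmapsto[\omega],
\]
and $\RR=\overline{\rho(P)}$ is irreducible. By multilinearity,
\begin{equation}\label{E:drho}
 d\rho_F(G_0,\dots,G_q)=i_R\Big(\sum_k dG_k\wedge\Theta_k\Big)
 \mod\C\,\omega .
\end{equation}

An element of the Zariski tangent space $T_\omega\FF$ is represented,
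modulo $\C\,\omega$, by a $q$-form $\eta$ of weight $N$ such that
$i_R\eta=0$ and $\omega+\epsilon\eta$ satisfies \eqref{E:fol} modulo
$\epsilon^2$. In particular,
\begin{equation}\label{E:tan}
 i_v\eta\wedge d\omega+i_v\omega\wedge d\eta=0
 \qquad\text{for all } v .
\end{equation}

\subsection{Lemmata}

Fix $F\in P$. Over any ring in which some coefficient of $\Theta$ is
invertible, $dF_0,\dots,dF_q$ can be completed by some of the $dx_i$
to a basis of the free module on $dx_0,\dots,dx_r$. Expanding in this
basis, we see that over such a ring:
\begin{itemize}
\item[(A)] if $dF_k\wedge\xi=0$ for all $k$, then
$\xi=\alpha\wedge\Theta$ for some form $\alpha$;
\item[(B)] if $\beta$ is a $1$-form and $\beta\wedge\Theta=0$, then
$\beta=\sum a_k\,dF_k$ for unique $a_k$.
\end{itemize}
The first lemma says that, for $(q+2)$-forms, (A) needs no
denominators.

\begin{lemma}\label{L:div}
Let $\xi$ be a polynomial $(q+2)$-form with $dF_k\wedge\xi=0$ for all
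$k$. Then $\xi=\alpha\wedge\Theta$ for some polynomial $1$-form
$\alpha$.
\end{lemma}

\begin{proof}
By (A) over the field of rational functions,
$h\,\xi=\beta\wedge\Theta$ for some nonzero $h\in\bS$ and some
polynomial $1$-form $\beta$. After a linear change of coordinates and
a rescaling, $h$ is monic in $x_0$, say of degree $m$.

Let $\pi:\C^{r+1}\to\C^r$ be the projection that forgets $x_0$, and
let $W=\C^r\setminus\overline{\pi(Z)}$. Since $\dim Z\le r-2$, the
regular functions on $W$ are just the polynomials in $x_1,\dots,x_r$.
Let $H$ be the subscheme of $\pi^{-1}(W)$ defined by $h$, which need
not be reduced. Division with remainder by $h$ shows that $\pi_*\OO_H$
is a free $\OO_W$-module with basis $1,x_0,\dots,x_0^{m-1}$. Therefore
\[
 \OO(H)=\bigoplus_{0\le i<m}\C[x_1,\dots,x_r]\,x_0^i=\bS/(h).
\]

Now regard the coefficients of our forms as functions on $H$, so that
$\beta\wedge\Theta=0$. As $H$ does not meet $Z$, (B) gives
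$\beta=\sum a_k\,dF_k$ near each point of $H$. By uniqueness, the
$a_k$ are defined on all of $H$, that is, they belong to $\bS/(h)$.
Lifting them to $\bS$, we get $\beta=\sum a_k\,dF_k+h\,\alpha$ with
$\alpha$ polynomial. Hence $h\,\xi=h\,\alpha\wedge\Theta$.
\end{proof}

The second lemma says that $\alpha$ can be taken exact when $\xi$ is
closed.

\begin{lemma}\label{L:int}
Let $\xi$ be a closed $(q+2)$-form of weight $N+e$ with
$dF_k\wedge\xi=0$ for all $k$. Then $\xi=dG\wedge\Theta$ for some
$G\in\bS_e$.
\end{lemma}

\begin{proof}
Write $\xi=\alpha\wedge\Theta$ by Lemma \ref{L:div}. Taking
homogeneous parts, we may assume that $\alpha$ has weight $e$. If
$e\le0$ then $\alpha=0$, so let $e>0$ and argue by induction.

We have $d\alpha\wedge\Theta=d\xi=0$. Hence, by \eqref{E:thetak}, the
closed $(q+2)$-form $d\alpha\wedge\Theta_k$ is again killed by every
$dF_j$. Its weight is $N+e-d_k$, so it equals $dG_k\wedge\Theta$ for
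some $G_k\in\bS_{e-d_k}$. Contracting $d\alpha\wedge\Theta=0$ with $R$
gives
\[
 (i_R\,d\alpha)\wedge\Theta=-d\alpha\wedge\omega
 =-\sum_k d_kF_k\,dG_k\wedge\Theta
 =-d\Big(\sum_k d_kF_kG_k\Big)\wedge\Theta .
\]
By \eqref{E:euler} applied to $\alpha$, we can take
$G=\frac1e\big(i_R\alpha-\sum_k d_kF_kG_k\big)$.
\end{proof}

\subsection{Surjectivity of $d\rho$ and proof of Theorem \ref{T:precise}}

\begin{prop}\label{P:surj}
For every $F\in P$, the image of $d\rho_F$ is all of $T_\omega\FF$.
\end{prop}

\begin{proof}
Let $\eta$ represent a tangent vector. Multiplying \eqref{E:tan} by
$dF_j$ gives $dF_j\wedge i_v\omega\wedge d\eta=0$. By linearity this
also holds when $v$ has rational functions as coefficients. Choose
rational vector fields $Y_0,\dots,Y_q$ with $dF_i(Y_l)=\delta_{il}$.
For $k\ne j$ and $v=\bigwedge_{l\ne j,k}Y_l$ (so $v=1$ if $q=1$) we
have
\[
 i_v\omega=\pm\,i_R(dF_j\wedge dF_k)
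 =\pm\,(d_jF_j\,dF_k-d_kF_k\,dF_j).
\]
Since $F_j\neq0$, it follows that
\begin{equation}\label{E:kill}
 dF_k\wedge dF_j\wedge d\eta=0\qquad\text{for all } j,k .
\end{equation}

Thus Lemma \ref{L:int} applies to the closed form $dF_j\wedge d\eta$
and provides $G_j\in\bS_{d_j}$ with
\[
 dF_j\wedge d\eta=-dG_j\wedge\Theta .
\]
By \eqref{E:thetak}, the form $\Theta'=\sum_k dG_k\wedge\Theta_k$ also
satisfies $dF_j\wedge\Theta'=-dG_j\wedge\Theta$ for every $j$. So (A)
gives $d\eta-\Theta'=c\,\Theta$ for a rational function $c$. The
coefficients of $\Theta$ have no common factor, so $c$ is a
polynomial, and comparing weights shows that it is a constant.
Contracting with $R$ and using \eqref{E:euler}, we obtain
$N\eta=i_R\Theta'+c\,\omega$. In view of \eqref{E:drho}, the class of
$\eta$ is $d\rho_F(G_0/N,\dots,G_q/N)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:precise} and \ref{T:main}]
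The assertion about $P$ was proved in \S\ref{SS:par}. Let $F\in P$.
Among the equations of $\FF$ in an affine chart around $\omega$, choose
a maximal set with linearly independent differentials at $\omega$.
Near $\omega$ they define a smooth irreducible variety $M$ which
contains $\FF$ as a closed subscheme and has $T_\omega M=T_\omega\FF$.
By Proposition \ref{P:surj}, $\rho$ is a submersion at $F$ as a map to
$M$, so its image is Zariski dense in $M$. This image lies in
$\RR\subset\FF$. Hence all the equations of $\FF$ vanish on $M$, and
$\RR=\FF=M$ as schemes near $\omega$.

In particular the irreducible closed set $\RR$ contains a nonempty
smooth open subscheme of $\FF$. It is therefore a generically reduced
irreducible component.
\end{proof}

\section{A remark on the boundary of the rational components}

This section is not used above; it explains the formulation of Theorem
\ref{T:precise}. In \cite[Theorem 3.1]{CPV} smoothness is stated at the
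points $\omega\in\RR$ with $\codim\sing(d\omega)\ge3$, and it is proved
at those which have the form \eqref{E:omega}. These are exactly the
points covered by Theorem \ref{T:precise}. The following example shows
that the remaining points of the closure cannot be included.

Take $r=13$, $q=5$ and all $d_j=2$. As coordinates use the entries of a
$2\times4$ matrix $X$ and six further variables $z_0,\dots,z_5$. Let
$p_0,\dots,p_5$ be the maximal minors of $X$, with order and signs such
that $p_0p_5+p_1p_4+p_2p_3=0$. The matrices of rank $2$ are mapped
submersively by $p$ onto the smooth part of this quadric cone. The
standard volume form of the cone pulls back to a closed $5$-form $\nu$,
nonzero wherever $X$ has rank $2$, such that
\[
 (-1)^k\,dp_0\wedge\dots\wedge\widehat{dp_k}\wedge\dots\wedge dp_5
 =p_{5-k}\,\nu,\qquad dp_k\wedge\nu=0 .
\]
The form $\nu$ is polynomial because the $p_k$ are pairwise coprime.

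Let $V$ be the space of quartics in the ideal $(z_0,\dots,z_5)$. Its
dimension is $\binom{17}4-\binom{11}4=2050$. For $Q\in V$ the form
$dQ\wedge\nu$ is closed and pointwise decomposable, so
$\omega_Q=i_R(dQ\wedge\nu)$ satisfies \eqref{E:fol}, as in
\S\ref{SS:par}. The linear map $Q\mapsto\omega_Q$ is injective, since
$d\omega_Q=12\,dQ\wedge\nu$ and $\nu$ involves no $dz_k$.

Consider $Q_0=\sum p_{5-k}z_k^2$. The zeros of $d\omega_{Q_0}$ lie in
the set $\Sigma=\{p_{5-k}z_k=0\text{ for all }k\}$. So do the zeros of
$\omega_{Q_0}$, because
$dp_k\wedge\omega_{Q_0}=2p_k\,dQ_0\wedge\nu$. On each component of
$\Sigma$, either all the minors vanish, or at least two minors and one
$z_k$ vanish, or at least three $z_k$ vanish. Hence
$\codim\Sigma\ge3$. Moreover, for $F_k=p_k+tz_k^2$ we have
\[
 dF_0\wedge\dots\wedge dF_5=t\,dQ_0\wedge\nu+O(t^2),
\]
so $\omega_{Q_0}$ belongs to $\RR$. But $\dim\RR\le6\dim\bS_2=630$,
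while the forms $\omega_Q$ with $Q$ near $Q_0$ give a family of
dimension $2049$ in $\FF$. Thus $\omega_{Q_0}$ lies on a second
component of $\FF$, and is a singular point.

\end{document}
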